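\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Hc}{\mathcal{H}^\beta_\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\BV}{BV}

\begin{document}

\title{An atomic decomposition for constant rank operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a homogeneous differential operator of constant rank on $\R^d$ and let $0<\beta<d$. We prove that the qualitative property $|Af|\ll\Hm^\beta$ is equivalent to an atomic decomposition: every finite measure $Af$ is a norm convergent series of atoms $a=Av$, where $v$ is supported in a ball of some radius $R$, $|a|(\R^d)\le1$, and
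\[
|a|(B(x,r))\le M(r/R)^\beta\qquad\text{for all }x\in\R^d,\ r>0.
\]
The coefficients sum to at most $1+\eps$ times the mass of $Af$. This strengthens the decomposition of gradients due to Spector, Stockdale, and Stolyarov and extends it to cycles of every dimension and to symmetric gradients. For constant rank operators it answers their questions on dimension stable spaces and on trace inequalities.
\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$, and let $M_b$ be the space of finite vector-valued Radon measures on $\R^d$ with the norm $\|\mu\|=|\mu|(\R^d)$. If $A$ is a differential operator, a measure of the form $Af$ is often better than a general element of $M_b$ in two respects. It does not charge small sets, in the sense that
\begin{equation}\label{ac}
|Af|\ll\Hm^\beta
\end{equation}
for some $\beta>0$. It also obeys estimates that fail on $M_b$, such as the trace inequality for the Riesz potential $I_\alpha$,
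\begin{equation}\label{trace}
\|I_\alpha\mu\|_{L^1(\nu)}\lesssim\|\mu\|\qquad\text{for all $\nu\ge0$ with }\nu(B(x,r))\le r^{d-\alpha}.
\end{equation}

Spector and Stolyarov \cite{DS} introduced a scale of spaces that accounts for both phenomena. Let $p_t$ be the heat kernel. A signed measure $a$ is a \emph{$\beta$-atom} if it is supported in a cube $Q$ and
\[
a(Q)=0,\qquad\|a\|\le1,\qquad\|p_t*a\|_\infty\le t^{(\beta-d)/2}l(Q)^{-\beta}\quad(t>0).
\]
The space $DS_\beta$ consists of the weak--star limits of finite sums $\sum_i\lambda_{i,n}a_{i,n}$ of $\beta$-atoms with $\limsup_n\sum_i|\lambda_{i,n}|<\infty$, and its norm is the infimum of this quantity. Spector, Stockdale, and Stolyarov \cite[Theorem 1.2]{SSS} proved that the gradient of a function of bounded variation is such a limit, with $\beta=d-1$ and with atoms that are derivatives of indicator functions. They asked what happens for other operators.

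In this paper we show that \eqref{ac} alone implies an atomic decomposition of dimension $\beta$, and one of a stronger kind. Let $A=\sum_{|\gamma|=k}A_\gamma\partial^\gamma\ne0$, $k\ge1$, have constant coefficients $A_\gamma\colon\R^l\to\R^m$. We say that $A$ has \emph{constant rank} if the rank of $A(\xi)=\sum A_\gamma\xi^\gamma$ is the same for all $\xi\ne0$, as it is for every elliptic operator. Put
\[
X_A=\{\mu\in M_b:\hat\mu(\xi)\in A(\xi)[\mathbb C^l]\text{ for all }\xi\ne0\}.
\]
When $A$ has constant rank, $X_A$ contains every finite measure $Af$ with $f$ a distribution. Fix the exponents $q=(d+1)/d$ and $q'=d+1$. All balls are closed.

\begin{defin}
A measure $a$ is an \emph{$(A,\beta,M)$-atom} on a ball $B$ of radius $R$ if
\begin{enumerate}
\item $a=Av$, where $\supp v\subset B$ and $\|v\|_{q}\le MR^{k-d/q'}$;
\item $\|a\|\le1$;
\item $|a|(B(x,r))\le M(r/R)^\beta$ for all $x\in\R^d$ and $r>0$.
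\end{enumerate}
\end{defin}

By (1), an atom has mean zero and lies in $X_A$. Condition (3) restricts the total variation. It implies the heat kernel bound for $\beta$-atoms, up to a constant. Our main result is the following.

\begin{thm}\label{main}
Let $A$ have constant rank and let $0<\beta<d$. The following are equivalent.
\begin{enumerate}
\item[(a)] $|Af|\ll\Hm^\beta$ for every compactly supported $f\in L^1$ with $Af\in M_b$.
\item[(b)] For every $\eps>0$ there is $M=M(A,\beta,\eps)$ such that each $\mu\in X_A$ can be written as
\[
\mu=\sum_{i=1}^\infty\lambda_ia_i,\qquad\lambda_i\ge0,\qquad\sum_{i=1}^\infty\lambda_i\le(1+\eps)\|\mu\|,
\]
where the $a_i$ are $(A,\beta,M)$-atoms. The series converges in total variation.
\item[(c)] The components of every $\mu\in X_A$ satisfy $\|[\mu]_j\|_{DS_\beta}\lesssim\|\mu\|$, $j=1,\dots,m$.
\end{enumerate}
\end{thm}

Since the theorem is an equivalence, it reaches the best possible $\beta$ for every operator. To apply it, we recall the dimension estimate of Arroyo-Rabasa, De Philippis, Hirsch, and Rindler \cite[Corollary 1.4]{ADHR}. If $L$ is a homogeneous constant coefficient operator and
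\begin{equation}\label{cone}
\bigcap_{\dim W=\ell}\ \bigcup_{\xi\in W\setminus\{0\}}\ker L(\xi)=\{0\},
\end{equation}
where $W$ runs over linear subspaces of $\R^d$, then $L\mu=0$ implies $|\mu|\ll\Hm^\ell$. Recall also from \cite{SVS} that $A$ is \emph{$\ell$-cancelling} if $\bigcap_{\dim W=\ell}\operatorname{span}\bigcup_{\xi\in W}A(\xi)[\R^l]=\{0\}$.

\begin{cor}\label{cancelling}
Let $1\le\ell\le d-1$. Suppose that $A$ has constant rank and that
\begin{equation}\label{coneA}
\bigcap_{\dim W=\ell}\ \bigcup_{\xi\in W\setminus\{0\}}A(\xi)[\R^l]=\{0\},
\end{equation}
which holds in particular if $A$ is $\ell$-cancelling. Then \textup{(b)} and \textup{(c)} hold with $\beta=\ell$.
\end{cor}

This answers \cite[Open Question 1.13]{SSS} for constant rank operators; without such a hypothesis the answer is negative, by Remark \ref{limits}. The corollary applies with $\beta=d-1$ to the gradient and to the symmetric gradient. Applied to the exterior derivative, it decomposes normal $\ell$-currents without boundary, with $\beta=\ell$, for every $1\le\ell\le d-1$.

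If the atoms are not required to satisfy the differential constraint, no rank condition is needed.

\begin{cor}\label{free}
Let $1\le\ell\le d-1$, and let $L$ be any homogeneous constant coefficient operator of positive order that satisfies \eqref{cone}. For every $\eps>0$ there is $M$ with the following property. Each $\mu\in M_b$ with $L\mu=0$ equals $\sum\lambda_ia_i$, where $\sum|\lambda_i|\le(1+\eps)\|\mu\|$ and each $a_i$ is supported in a ball, has mean zero, and satisfies \textup{(2)} and \textup{(3)} with $\beta=\ell$. In particular, $\|[\mu]_j\|_{DS_\ell}\lesssim\|\mu\|$.
\end{cor}

By \cite[Theorem B]{DS}, \eqref{trace} holds with $\|\mu\|_{DS_\beta}$ on the right whenever $d-\beta<\alpha<d$. The case $\ell=1$ of Corollary \ref{free} therefore gives \eqref{trace} for $d-1<\alpha<d$ under every cocancelling constraint; compare \cite[Open Question 1.1]{RSS}. For constant rank operators we obtain the exact threshold, which answers \cite[Open Question 1.12]{SSS} in this class. Let $\beta(A)$ be the supremum of the $\beta\in(0,d)$ for which (a) holds, with $\beta(A)=0$ if there are none.

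\begin{cor}\label{tracecor}
Let $A$ have constant rank and let $0<\alpha<d$. If $\alpha>d-\beta(A)$, then \eqref{trace} holds for all $\mu\in X_A$. If $\alpha<d-\beta(A)$, it fails, even on $\{Af:f\in C_c^\infty\}$.
\end{cor}

For the gradient one can also keep the geometric form of the atoms of \cite{SSS}. The series must then be replaced by an integral, because such atoms are singular with respect to Lebesgue measure.

\begin{thm}\label{sets}
For every $\eps>0$ there is $M=M(d,\eps)$ with the following property. If $u\in L^1_{loc}(\R^d)$ and $Du\in M_b$, then
\[
Du=\int a\,d\mathfrak m(a),\qquad\|\mathfrak m\|\le(1+\eps)\|Du\|,
\]
in the weak--star sense. Here $\mathfrak m$ is a positive measure carried by the $(\nabla,d-1,M)$-atoms of the form $tD\one_F$, with $t\in\R$ and $F$ a bounded set of finite perimeter.
\end{thm}

Apart from \cite{SSS}, the closest earlier results concern divergence free measures. Hernandez and Spector \cite{HS} represented these as weak--star limits of sums of closed curves satisfying (3) with $\beta=1$. Chen, Goodman, Hernandez, and Spector \cite{CGHS} obtained the constant $1+\eps$ in that representation, also in metric spaces, and proposed condition (3) for general $\beta$. These works rest on Smirnov's theorem, and \cite{SSS} rests on the coarea formula. Neither tool is available for a general operator. Decompositions of integral cycles and of sets into Ahlfors regular pieces appear in work of Young \cite{Young} and of Naor and Young \cite[Section 8]{NY}, and Theorem \ref{sets} is close to the latter. For quantitative estimates on thin sets under first-order constraints, see \cite{DGPR}.

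\begin{rem}\label{limits}
The constant rank hypothesis cannot be dropped from Theorem \ref{main}. The scalar operator $\partial_1$ is $(d-1)$-cancelling, and by slicing it satisfies (a) with $\beta=d-1$. However, $\delta_0-\delta_{e_1}$ is a weak--star limit of functions $\partial_1f_n$ that are bounded in $L^1$. Such functions cannot be bounded in any $DS_\beta$, by the proof of (c)$\Rightarrow$(a) below.

Nor can one take $\eps=0$. If $E\subset\R^2$ is a Jordan domain with rectifiable boundary, then $D\one_E/\|D\one_E\|$ is an extreme point of the unit ball of $X_\nabla$ (see \cite{ACMM}), and it need not satisfy (3) for any $M$.

We do not compute $\beta(A)$ for general $A$, which is \cite[Open Question 1.10]{SSS}, and we do not treat \eqref{trace} at $\alpha=d-\beta(A)$. The constant $M$ in Theorem \ref{main} comes from a compactness argument and is not explicit.
\end{rem}

To prove Theorem \ref{main}, we use duality to reduce to finding one good atom for an extremal measure $\mu$. We look for it in an almost smallest ball in which $\mu$ concentrates on a set of small Hausdorff content. The choice of a smallest defective piece follows \cite{Young,NY} and the surgery in \cite{HS}. In this ball $\mu$ must exhibit cancellation, since otherwise a Riesz product construction would contradict (a). The alternative between cancellation and a nearly constant direction is familiar from \cite{DR,ASW,St}. Since there is no concentration at smaller scales, the cancelling part is close to an atom, by the next lemma. It is a relative of the Calder\'on--Zygmund decomposition and of Lipschitz truncation. We write $\Hc(E)=\inf\{\sum r_i^\beta:E\subset\bigcup B(x_i,r_i)\}$ and
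\[
\omega_\mu(s)=\sup\{|\mu|(E):E\text{ Borel},\ \Hc(E)\le s\}.
\]

\begin{lemma}\label{truncation}
Let $A$ have constant rank, $0<\beta<d$, and $0<s\le11^{-\beta}$. Suppose that $v\in L^q$ is supported in $B(0,2)$ and that $b=Av\in M_b$. Then there is $w\in L^q$ supported in $B(0,3)$ such that
\[
\|w-v\|_q\lesssim\|b\|,\qquad\|b-Aw\|\lesssim\omega_b(s),\qquad|Aw|(B(y,r))\lesssim\frac{\|b\|}{s}\,r^\beta\quad(y\in\R^d,\ r>0).
\]
\end{lemma}

Section \ref{sec:trunc} contains the proof of Lemma \ref{truncation}. Section \ref{sec:conc} treats balls in which a measure does or does not concentrate. The theorems and corollaries are proved in Section \ref{sec:proofs}.

\section{A Truncation Lemma}\label{sec:trunc}

From now on $A$ has constant rank and $0<\beta<d$. Implicit constants depend only on $A$ and $\beta$ unless we say otherwise. The content $\Hc$ has the same null sets as $\Hm^\beta$, and $|E|\lesssim\Hc(E)^{d/\beta}$. Fix a smooth, radial, non-increasing function $\chi$ that equals $1$ on $B(0,1)$ and is supported in $B(0,2)$.

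We begin with some covering notation. For $\mu\in M_b$ and $\lambda>0$ put
\[
\mathcal M\mu(x)=\sup_{r>0}\frac{|\mu|(B(x,r))}{r^\beta},\qquad r_\lambda(x)=\sup\{r>0:|\mu|(B(x,r))\ge\lambda r^\beta\},
\]
where $\sup\emptyset=0$. The function $\mathcal M\mu$ is lower semicontinuous, and
\begin{equation}\label{frostman}
|\mu|(E)\le2^\beta\lambda\,\Hc(E)\qquad\text{if }\mathcal M\mu\le\lambda\text{ on }E.
\end{equation}
By monotonicity and right continuity in the radius,
\begin{equation}\label{stop}
|\mu|(B(x,t))\le\lambda t^\beta\quad\text{for }t\ge r_\lambda(x),\ t>0,\quad\text{with equality if }t=r_\lambda(x).
\end{equation}
Suppose that $r_\lambda>0$ on a set $S$. Vitali's lemma gives countably many disjoint balls $B_j=B(x_j,r_j)$, with $x_j\in S$ and $r_j=r_\lambda(x_j)$, such that each $x\in S$ lies in some $5B_j$ with $r_j\ge r_\lambda(x)/2$. We call $\{B_j\}$ a \emph{$\lambda$-family} for $S$. By \eqref{stop},
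\begin{equation}\label{family}
5^{-\beta}|\mu|(S)\le\lambda\sum_jr_j^\beta=\sum_j|\mu|(B_j)\le\|\mu\|.
\end{equation}

Next we recall the standard annihilator of $A$; compare \cite{VS,Raita}. If $\varrho$ is the rank, write $\det(tI-A(\xi)A(\xi)^T)=t^{m-\varrho}\pi(t,\xi)$ and set $L_A(\xi)=\pi(A(\xi)A(\xi)^T,\xi)$. This is a homogeneous polynomial matrix. For $\xi\ne0$ it vanishes on $A(\xi)[\R^l]$ and acts on the orthogonal complement as the scalar $\pi(0,\xi)\ne0$. Thus
\begin{equation}\label{annihilator}
\ker L_A(\xi)=A(\xi)[\R^l],\qquad X_A=\{\mu\in M_b:L_A\mu=0\}.
\end{equation}
In particular, $X_A$ is weak--star closed and contains every finite measure $Af$.

Fix an even real Schwartz function $\phi$ such that $\hat\phi$ has compact support and equals $1$ near the origin, and put $\phi_n(x)=2^{nd}\phi(2^nx)$. Because the rank is constant, the Moore--Penrose inverse $A(\xi)^\dagger$ is smooth and homogeneous of degree $-k$ on $\R^d\setminus\{0\}$. Define real Schwartz kernels $K_n$ by $\hat K_n(\xi)=i^{-k}A(\xi)^\dagger(\hat\phi_n-\hat\phi_{n-1})(\xi)$. Then
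\begin{equation}\label{LP}
A(K_n*\mu)=\phi_n*\mu-\phi_{n-1}*\mu\qquad(\mu\in X_A).
\end{equation}
With $P_n(x)=2^{nd}(1+2^n|x|)^{-2d}$, scaling gives
\begin{equation}\label{kernels}
|\phi_n|+|\phi_{n-1}|\lesssim P_n,\qquad|\nabla^iK_n|\lesssim2^{n(i-k)}P_n\quad(0\le i\le k).
\end{equation}
We write $[A,\zeta]u=A(\zeta u)-\zeta Au$.

\begin{proof}[Proof of Lemma \ref{truncation}]
Assume $b\ne0$. Put $\lambda=\|b\|/s$, and let $\{B_j\}$ be a $\lambda$-family for the measure $b$ and the set $\{r_\lambda>0\}$. By \eqref{family},
\begin{equation}\label{small}
\sum_jr_j^\beta\le s,\qquad\lambda\sum_jr_j^\beta=|b|\Big(\bigcup_jB_j\Big)\le\omega_b(s).
\end{equation}
Thus $r_j\le1/11$. Each $B_j$ meets $B(0,2)$, so $10B_j\subset B(0,3)$. Define
\[
\chi_j(x)=\chi\Big(\frac{x-x_j}{5r_j}\Big),\qquad\theta_n=\prod_{j:\,r_j\ge2^{-n}}(1-\chi_j),\qquad z_N=\sum_{n=1}^N(1-\theta_n)\,K_n*b.
\]
The products are finite, and $\theta_0=1$. Since $\|K_n*b\|_q\lesssim2^{-n(k-d/q')}\|b\|$ and $d/q'<1$, the functions $z_N$ converge in $L^q$ to a function $z$ supported in $B(0,3)$, with $\|z\|_q\lesssim\|b\|$. We take $w=v-z$.

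By \eqref{LP} and summation by parts,
\begin{equation}\label{parts}
Az_N=(1-\theta_N)\,\phi_N*b-H_N,\qquad H_N=\sum_{n=1}^N\Big((\theta_{n-1}-\theta_n)\,\phi_{n-1}*b+[A,\theta_n](K_n*b)\Big).
\end{equation}
To estimate $H_N$, put
\[
b_n=P_n*|b|,\qquad Y_n=\supp\theta_{n-1},\qquad W_n=\sum_{j:\,r_j\ge2^{-n}}(2^nr_j)^{-1}\one_{10B_j}.
\]
The $B_j$ are disjoint, so the balls $10B_j$ with radii in a fixed dyadic range have bounded overlap. Hence
\begin{equation}\label{overlap}
\sum_{j:\,r_j\ge t}r_j^{-1}\one_{10B_j}\lesssim t^{-1}\qquad(t>0),
\end{equation}
and in particular $W_n\lesssim1$. For $1\le i\le k$ we have $\sum_{r_j\ge2^{-n}}|\nabla^i\chi_j|\lesssim2^{ni}W_n$. The Leibniz rule and the bound $W_n\lesssim1$ then give $|\nabla^i\theta_n|\lesssim2^{ni}W_n\one_{Y_n}$. Also $0\le\theta_{n-1}-\theta_n\le2W_n\one_{Y_n}$. By \eqref{kernels},
\[
|H_N|\lesssim H:=\sum_{n\ge1}W_n\one_{Y_n}b_n.
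\]

We need two estimates for $b_n$. Suppose that $r\ge2^{-n}$ and that $|b|(B(y,t))\lesssim\lambda t^\beta$ for all $t\ge r$. Then
\begin{equation}\label{mean}
\int_{B(y,r)}b_n\le\int P_n(h)\,|b|(B(y,r+|h|))\,dh\lesssim\lambda r^\beta.
\end{equation}
In particular,
\begin{equation}\label{first}
\int_{10B_j}b_n\lesssim\lambda r_j^\beta\qquad\text{if }2^{-n}\le r_j.
\end{equation}
If $\theta_{n-1}(x)\ne0$, then $x$ lies in no $5B_j$ with $r_j\ge2^{1-n}$, so $r_\lambda(x)<2^{2-n}$. Therefore
\begin{equation}\label{good}
|b|(B(x,t))\lesssim\lambda t^\beta\qquad(x\in Y_n,\ t\ge2^{-n}).
\end{equation}
This implies $b_n\lesssim\lambda2^{n(d-\beta)}$ on $Y_n$. Using this bound for $r<2^{-n}$ and \eqref{mean} for $r\ge2^{-n}$, we obtain for every ball
\begin{equation}\label{second}
\int_{B(y,r)\cap Y_n}b_n\lesssim\lambda r^\beta\min\{1,(2^nr)^{d-\beta}\}.
\end{equation}

By \eqref{first} and \eqref{parts},
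\[
\|Az_N\|\lesssim\sum_{j:\,r_j\ge2^{-N}}\int_{10B_j}b_N+\sum_j\sum_{n:\,2^{-n}\le r_j}(2^nr_j)^{-1}\int_{10B_j}b_n\lesssim\lambda\sum_jr_j^\beta.
\]
Letting $N\to\infty$ and using \eqref{small}, we get $\|b-Aw\|\lesssim\omega_b(s)$.

The measure $Aw$ is the distributional limit of $\phi_N*b-Az_N=\theta_N\,\phi_N*b+H_N$. The integral of $\theta_N|\phi_N*b|$ over $B(y,r)$ is $\lesssim\lambda r^\beta$ by \eqref{second}. By lower semicontinuity of the variation on open balls, it remains to show that $\int_{B(y,r)}H\lesssim\lambda r^\beta$. By \eqref{overlap} and \eqref{second}, the terms with $r_j>r$ contribute at most a constant times
\[
\lambda r^\beta\sum_n\min\{1,(2^nr)^{-1}\}\min\{1,(2^nr)^{d-\beta}\}\lesssim\lambda r^\beta.
\]
The terms with $r_j\le r$ contribute nothing unless $B(y,r)$ meets some $Y_n$ with $2^{-n}\le r$. In that case $|b|(B(y,12r))\lesssim\lambda r^\beta$ by \eqref{good}. Only balls $B_j\subset B(y,12r)$ matter, so by \eqref{first} the contribution is at most a constant times
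\[
\sum_{B_j\subset B(y,12r)}\lambda r_j^\beta\le|b|(B(y,12r))\lesssim\lambda r^\beta.\qedhere
\]
\end{proof}

\section{Two Concentration Lemmas}\label{sec:conc}

\begin{defin}
A ball $B=B(x,r)$ is \emph{regular} for $\mu$ if $|\mu|(B)>0$ and $|\mu|(B(x,t))\le(t/r)^\beta|\mu|(B)$ for all $t\ge r$. It is \emph{$\delta$-concentrated} if it is regular and contains a Borel set $E$ with $\Hc(E)\le\delta r^\beta$ and $|\mu|(E)\ge\frac12|\mu|(B)$.
\end{defin}

By \eqref{stop}, $B(x,r_\lambda(x))$ is regular whenever $r_\lambda(x)>0$. We call $\mu\in X_A$ \emph{normalized} if $B(0,1)$ is regular and has mass $1$. Then $|\mu|(B(0,t))\le t^\beta$ for $t\ge1$.

We first localize normalized measures. Put $\|G\|_*=\|(1+|x|)^dG\|_q$. By Minkowski's inequality, a normalized $\mu$ satisfies
\begin{equation}\label{conv}
\|G*\mu\|_{L^q(B(0,2))}\lesssim\|G\|_*\int(1+|y|)^{-d}\,d|\mu|(y)\lesssim\|G\|_*.
\end{equation}
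Let $K=\sum_{n\ge1}K_n$. Since $\|P_n\|_*\lesssim2^{nd/q'}$ for $n\ge1$, \eqref{kernels} gives $\|\nabla^iK\|_*<\infty$ for $i\le k-1$. By \eqref{LP}, $\mu=A(K*\mu)+\phi*\mu$ for $\mu\in X_A$. Hence, for smooth $\zeta$ supported in $B(0,2)$,
\begin{equation}\label{local}
\zeta\mu=A(\zeta\,K*\mu)+\Psi_\zeta\mu,\qquad\Psi_\zeta\mu:=\zeta\,\phi*\mu-[A,\zeta](K*\mu).
\end{equation}
The function $\Psi_\zeta\mu$ is a finite sum of terms $G*\mu$ with $\|G\|_*<\infty$, each multiplied by a bounded coefficient supported in $B(0,2)$.

Let $\eta_\tau$, $0<\tau<1$, be a standard non-negative even mollifier supported in $B(0,\tau)$. Compactly supported continuous kernels are dense for $\|\cdot\|_*$. Also, $\|G-\eta_\tau*G\|_*$ is bounded and tends to $0$ with $\tau$. So \eqref{conv} has the following consequences for fixed $\zeta$.
\begin{enumerate}
\item[(P1)] The functions $\zeta\,K*\mu$ and $\Psi_\zeta\mu$ are bounded in $L^q$, uniformly over normalized $\mu$. The same is true with $\mu-\eta_\tau*\mu$ in place of $\mu$, uniformly in $\tau$.
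\item[(P2)] If normalized measures $\mu_n$ converge locally weak--star, then $\Psi_\zeta\mu_n$ converges in $L^q$.
\item[(P3)] $\|\Psi_\zeta(\mu-\eta_\tau*\mu)\|_q\to0$ as $\tau\to0$, uniformly over normalized $\mu$.
\end{enumerate}
Define
\begin{equation}\label{T}
T_\tau\mu=A\big(\chi\,K*(\mu-\eta_\tau*\mu)\big)=\chi(\mu-\eta_\tau*\mu)-\Psi_\chi(\mu-\eta_\tau*\mu).
\end{equation}
For normalized $\mu$, this measure lies in $X_A$, is supported in $B(0,2)$, has mean zero, and satisfies $\|T_\tau\mu\|\lesssim1$.

The next lemma is the only place where (a) enters.

\begin{lemma}\label{surgery}
Assume \textup{(a)}. There is $\delta_0\in(0,1)$ such that, if $\mu$ is normalized and $B(0,1)$ is $\delta_0$-concentrated, then $\|\mu-T_\tau\mu\|\le\|\mu\|-\delta_0$ for some $\tau\in(0,1)$.
\end{lemma}

\begin{proof}
Suppose not. Then there are normalized $\mu_n$ and Borel sets $E_n\subset B(0,1)$ such that $\Hc(E_n)\to0$, $|\mu_n|(E_n)\ge\frac12$, and $\|\mu_n\|-\|\mu_n-T_\tau\mu_n\|<1/n$ for all $\tau$. Along a subsequence, $\mu_n$, $|\mu_n|$, and $\one_{E_n}|\mu_n|$ converge locally weak--star to measures $\mu$, $\sigma$, and $\sigma_c$. These satisfy $|\mu|\le\sigma$, $\sigma_c\le\sigma$, and $\sigma_c(B(0,1))\ge\frac12$.

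\emph{Step 1: no mass is lost in the limit.} By \eqref{T},
\[
\frac1n>\int\chi\,d|\mu_n|-\int\chi\,|\eta_\tau*\mu_n|\,dx-\|\Psi_\chi(\mu_n-\eta_\tau*\mu_n)\|_1.
\]
Let $n\to\infty$ and then $\tau\to0$. By (P3), $\int\chi\,d\sigma\le\int\chi\,d|\mu|$. Thus $\sigma=|\mu|$ on the open set $\{\chi>0\}$, and $\sigma_c=F|\mu|$ with $0\le F\le1$. Write $\mu=\vartheta|\mu|$. By the Besicovitch differentiation theorem, $F$ and $\vartheta$ have a common $|\mu|$-Lebesgue point $x_0\in B(0,1)\cap\supp|\mu|$ with $F(x_0)>0$ and $|\vartheta(x_0)|=1$. Put $c=F(x_0)/2$ and $e=\vartheta(x_0)$.

\emph{Step 2: concentrating a positive density.} Let $g\in L^1$ be a compactly supported probability density and let $\eps>0$. We claim that there are a probability density $g'$ and a function $w\in L^1$, both supported in the $\eps$-neighbourhood of $\supp g$, and $h\in C_c^\infty$ with $0\le h\le1$, such that
\begin{equation}\label{step}
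\|w\|_1<\eps,\qquad\|eg'-eg-Aw\|<5\eps,\qquad\Hc(\supp h)<\eps,\qquad\int hg'>c.
\end{equation}

Let $\zeta$ be the multiple of $\chi((x-x_0)/r)$ with $\int\zeta\,d|\mu|=1$. It is a superposition of indicators of balls centred at $x_0$. So, for small $r$, it is supported in $\{\chi>0\}$ and
\[
\int\zeta F\,d|\mu|>c,\qquad\int\zeta\,(1-e\cdot\vartheta)\,d|\mu|<\eps^2/2.
\]
Put $\rho_n=\zeta|\mu_n|$. By Step 1, $\|\rho_n\|\to1$ and $\lim\rho_n(E_n)>c$. By the Cauchy--Schwarz inequality,
\[
\|\zeta\mu_n-e\rho_n\|^2\le2\|\rho_n\|\Big(\|\rho_n\|-e\cdot\int\zeta\,d\mu_n\Big)\longrightarrow2\int\zeta\,(1-e\cdot\vartheta)\,d|\mu|<\eps^2.
\]
By \eqref{local}, (P1), and (P2), we have $\zeta\mu_n=Av_n+\psi_n$, where $v_n$ and $\psi_n$ are supported in $B(0,2)$, the $v_n$ are bounded in $L^1$, and $\psi_n\to\psi$ in $L^1$. Since $Av_n$ has mean zero, $|\int\psi-e|<\eps$.

Let the superscript $t$ denote the mass preserving dilation, so that $\psi^t(x)=t^{-d}\psi(x/t)$. Choose $t<\eps/4$ so small that $t^k\sup_n\|v_n\|_1<\eps$ and $\|g*\psi^t-eg\|_1<2\eps$. Translations are continuous in $L^1$, so there is a probability measure $\gamma$, supported on finitely many points of $\supp g$, with $\|\gamma*\psi^t-eg\|_1<3\eps$. Put
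\[
g'=\gamma*\rho_n^t/\|\rho_n\|,\qquad w=t^k\,\gamma*v_n^t.
\]
Then $\|w\|_1<\eps$, and
\[
e\,\gamma*\rho_n^t-eg-Aw=\gamma*(e\rho_n-\zeta\mu_n)^t+\gamma*(\psi_n-\psi)^t+(\gamma*\psi^t-eg).
\]
Hence the second inequality in \eqref{step} holds for large $n$. For large $n$ the set $\supp\gamma+tE_n$ has content less than $\eps$ and $g'$-measure greater than $c$. It is contained in an open set of content less than $\eps$, so inner regularity provides $h$. Finally, mollifying $g'$ and $w$ at a small scale makes $g'$ a function and preserves all the strict inequalities. This proves the claim.

\emph{Step 3: iteration.} Start with any compactly supported probability density $g_0$. Apply the claim to $g_{j-1}$ with $\eps=\eps_j$ to obtain $g_j$, $w_j$, and $h_j$, and put $m_j=eg_j-eg_{j-1}-Aw_j$. Choose $\eps_j$ so small that
\[
5\eps_j\Big(1+\sum_{i<j}\|A^*(h_ie)\|_\infty\Big)\le2^{-j}c/4,
\]
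where $A^*$ is the formal adjoint. Testing the identity $e(g_j-g_{j-1})=Aw_j+m_j$ against $h_ie$ gives $|\int h_i(g_j-g_{j-1})|\le2^{-j}c/4$ for $j>i$. Therefore $\int h_ig_j\ge3c/4$ for all $j\ge i$.

All the $g_j$ and $w_j$ are supported in a fixed compact set. Let $\rho$ be a weak--star limit point of $(g_j)$ and put $f=\sum w_j\in L^1$. Then
\[
Af=e\rho-eg_0-\sum_jm_j,\qquad\sum_j\|m_j\|\le c/4,\qquad\rho(\supp h_i)\ge3c/4.
\]
The set $Z=\limsup_i\supp h_i$ satisfies $\Hm^\beta(Z)=0$, hence $|Z|=0$, while $\rho(Z)\ge3c/4$. Thus $|Af|(Z)\ge c/2$, contrary to (a).
\end{proof}

The second lemma turns the absence of concentration into uniform absolute continuity.

\begin{lemma}\label{spread}
For $\delta\in(0,1)$ and $\eps>0$ there is $s=s(\beta,\delta,\eps)>0$ with the following property. If $\mu$ is normalized and has no $\delta$-concentrated ball of radius at most $\frac12$, then $|\mu|(E\cap B(0,3))\le\eps$ for every Borel set $E$ with $\Hc(E)\le s$.
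\end{lemma}

\begin{proof}
Put $\Omega_\lambda=\{\mathcal M\mu>\lambda\}$ and $\Lambda=10^\beta/\delta$, and let $\lambda\ge\Lambda^2$. For $x\in B(0,3)$ and $r\ge\frac12$ we have $|\mu|(B(x,r))\le(7r)^\beta<\lambda r^\beta$. So the balls $B_j$ of a $\lambda$-family for $\Omega_\lambda\cap B(0,3)$ have radii at most $\frac12$ and lie in $B(0,4)$.

Let $y\in B_j$. Then $\mathcal M\mu(y)\ge2^{-\beta}\lambda$, so $B_j\subset\Omega_{\lambda/\Lambda}$. Moreover, $|\mu|(B(y,t))\le2^\beta\lambda t^\beta$ for $t\ge r_j$, so $r_{\Lambda\lambda}(y)\le r_j$. A $\Lambda\lambda$-family for $B_j\cap\Omega_{\Lambda\lambda}$ is therefore contained in $2B_j$, and
\[
\Hc(B_j\cap\Omega_{\Lambda\lambda})\le\frac{5^\beta|\mu|(2B_j)}{\Lambda\lambda}\le\delta r_j^\beta.
\]
The ball $B_j$ is regular but not $\delta$-concentrated, so $|\mu|(B_j)\le2|\mu|(B_j\setminus\Omega_{\Lambda\lambda})$. By \eqref{family},
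\[
|\mu|(\Omega_\lambda\cap B(0,3))\le2\cdot5^\beta\,|\mu|\big(B(0,4)\cap\Omega_{\lambda/\Lambda}\setminus\Omega_{\Lambda\lambda}\big).
\]
For $\lambda=\Lambda^2,\Lambda^4,\dots,\Lambda^{2n}$ the sets on the right are disjoint. Summing gives $n\,|\mu|(\Omega_{\Lambda^{2n}}\cap B(0,3))\le2\cdot20^\beta$. With \eqref{frostman} this yields
\[
|\mu|(E\cap B(0,3))\le\frac{2\cdot20^\beta}{n}+2^\beta\Lambda^{2n}\,\Hc(E).
\]
Choose $n$ first and then $s$.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

Let $\mathcal B$ be the countable family of balls $B(2^{-n}z,d2^{-n})$ with $n\in\mathbb Z$ and $z\in\mathbb Z^d$. Every ball of radius $R$ lies in a member of $\mathcal B$ of radius at most $2dR$. The following argument goes back to the proof by Coifman and Weiss \cite{CW} that $H^1$ is a dual space.

\begin{lemma}\label{closure}
Fix $M$. For each $B\in\mathcal B$, of radius $R$, let $\mathcal K_B\ni0$ be a convex weak--star compact set of measures $a$ supported in $B$ that satisfy
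\begin{equation}\label{heat}
a(B)=0,\qquad\|a\|\le1,\qquad\|p_t*a\|_\infty\le Mt^{(\beta-d)/2}R^{-\beta}\quad(t>0).
\end{equation}
Then $\mathcal C=\{\sum_B\lambda_Ba_B:\lambda_B\ge0,\ \sum_B\lambda_B\le1,\ a_B\in\mathcal K_B\}$ is convex and weak--star compact.
\end{lemma}

\begin{proof}
Convexity is clear. Given a sequence $\sum_B\lambda_{B,n}a_{B,n}$ in $\mathcal C$, pass to a subsequence along which $\lambda_{B,n}\to\lambda_B$ and $a_{B,n}\to a_B\in\mathcal K_B$ for each $B$. Then $\sum\lambda_B\le1$. The functions $\varphi=p_t*\varphi_0$, with $t>0$ and $\varphi_0\in C_c$, are dense in $C_0$. For such $\varphi$ and any $\eps>0$ we have $\sup_{a\in\mathcal K_B}|\langle a,\varphi\rangle|\le\eps$ for all but finitely many $B$. Indeed, for small $R$ this follows from $a(B)=0$, for large $R$ from the heat kernel bound, and for distant balls of the remaining radii from $\varphi\in C_0$. So the subsequence converges weak--star to $\sum\lambda_Ba_B$.
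\end{proof}

The $(A,\beta,M)$-atoms on a fixed ball form a convex set. This set is weak--star compact, because the potentials $v$ are bounded in $L^q$. Summing (3) over dyadic annuli shows that these atoms satisfy \eqref{heat} with a constant multiple of $M$.

We shall also use an elementary lower bound. Let $\mu\in M_b$. By the differentiation theorem, for $|\mu|$-almost every $x$ there are a unit vector $e$ and $s_0>0$ such that
\begin{equation}\label{direction}
e\cdot\mu(B(x,s))\ge\tfrac12|\mu|(B(x,s))\qquad(0<s\le s_0).
\end{equation}
Let $\Phi$ be continuous, radial, and non-increasing, and let it vanish at infinity. Writing $\Phi$ as a superposition of indicators of balls, we deduce from \eqref{direction} that
\begin{equation}\label{radial}
|\Phi*\mu(x)|\ge\tfrac12\Phi(r)\,|\mu|(B(x,r))-2\Phi(s_0)\|\mu\|\qquad(r>0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
(b)$\Rightarrow$(c). The components of an $(A,\beta,M)$-atom are bounded multiples of $\beta$-atoms, by \eqref{heat}.

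(c)$\Rightarrow$(a). Apply Lemma \ref{closure} with $\mathcal K_B$ the set of all signed measures supported in $B$ that satisfy \eqref{heat}. If $M$ is large, every $\beta$-atom lies in some $\mathcal K_B$. So each element of $DS_\beta$ is a norm convergent series of multiples of such measures $a$. Applying \eqref{radial} to $a$ with $\Phi=p_{r^2}$ and letting $r\to0$, we see that $\mathcal Ma<\infty$ holds $|a|$-almost everywhere. By \eqref{frostman}, $|a|\ll\Hm^\beta$, and the same follows for the series.

(a)$\Rightarrow$(b). We argue in four steps.

\emph{Step 1: duality.} For $\varphi\in C_0(\R^d;\R^m)$ put
\[
N=N(\varphi)=\sup\{\langle\mu,\varphi\rangle:\mu\in X_A,\ \|\mu\|\le1\}.
\]
Suppose that there are $\kappa>0$ and $M$ such that, whenever $N(\varphi)>0$,
\begin{equation}\label{goal}
\langle a,\varphi\rangle\ge\kappa N(\varphi)\qquad\text{for some $(A,\beta,M)$-atom $a$.}
\end{equation}
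Let $\mathcal K_B$ be the set of $(A,\beta,(2d)^\beta M)$-atoms on $B\in\mathcal B$. Every $(A,\beta,M)$-atom lies in one of these sets. By Lemma \ref{closure} and the Hahn--Banach theorem, $\kappa\mu\in\mathcal C$ for all $\mu$ in the unit ball of $X_A$. This is the decomposition in (b), with $1/\kappa$ in place of $1+\eps$. So we must prove \eqref{goal} with $\kappa$ arbitrarily close to $1$.

Fix $\varphi$ with $N>0$. By weak--star compactness there is a non-zero $\mu\in X_A$ with $\langle\mu,\varphi\rangle=N\|\mu\|$. Since $\langle\mu-b,\varphi\rangle\le N\|\mu-b\|$, we have
\begin{equation}\label{extremal}
\langle b,\varphi\rangle\ge N\big(\|\mu\|-\|\mu-b\|\big)\qquad(b\in X_A).
\end{equation}

\emph{Step 2: the choice of a ball.} Let $0<\delta\le\delta_0$. As $\lambda\to0$, we have $r_\lambda(0)\to\infty$, while a fixed ball carries half of the mass of $\mu$. So $B(0,r_\lambda(0))$ is $\delta$-concentrated for small $\lambda$.

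Let $B$ be any $\delta$-concentrated ball. After rescaling, Lemma \ref{surgery} gives a measure $b\in X_A$ of mean zero, supported in $2B$, with $\|b\|\lesssim|\mu|(B)$ and $\|\mu-b\|\le\|\mu\|-\delta_0|\mu|(B)$. By \eqref{extremal}, the oscillation of $\varphi$ on $2B$ is $\gtrsim\delta_0N$. Since $\varphi$ is uniformly continuous, the radii of the $\delta$-concentrated balls have a positive infimum. Choose such a ball whose radius is less than twice this infimum.

The space $X_A$, the norm, and the class of atoms are invariant under translations and mass preserving dilations. We may also multiply $\mu$ by a positive constant. So, transforming $\varphi$ accordingly, we may assume that $\mu$ is normalized, that $B(0,1)$ is $\delta$-concentrated, and that no ball of radius at most $\frac12$ is $\delta$-concentrated. In particular, Lemma \ref{spread} applies to $\mu$.

\emph{Step 3: the estimate \eqref{goal} with some $\kappa$.} Take $\delta=\delta_0$, and let $b=T_\tau\mu$ be given by Lemma \ref{surgery}. By \eqref{T} and (P1), the potential of $b$ is bounded in $L^q$, and for every Borel set $E$
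\[
|b|(E)\le2\sup_y|\mu|\big((E-y)\cap B(0,3)\big)+C|E|^{1/q'}.
\]
By Lemma \ref{spread}, $\omega_b(s)\to0$ as $s\to0$, at a rate that depends only on $A$ and $\beta$. Lemma \ref{truncation}, with a small $s=s(A,\beta)$, gives $g=Aw$ with $\|b-g\|\le\delta_0/2$ such that $g/C$ is an $(A,\beta,M)$-atom on $B(0,3)$. Here $C$ and $M$ depend only on $A$ and $\beta$. Since $\|\mu-g\|\le\|\mu\|-\delta_0/2$, \eqref{extremal} gives \eqref{goal} with $\kappa=\delta_0/(2C)$.

By Step 1, there is $M_0=M_0(A,\beta)$ such that every element of $X_A$ is a series of $(A,\beta,M_0)$-atoms whose coefficients sum to at most a constant times its norm.

\emph{Step 4: the estimate \eqref{goal} with $\kappa$ close to $1$.} Fix a large integer $n$; the implicit constants below do not depend on it. Carry out Step 2 with a small $\delta=\delta(A,\beta,n)$. Let $E_0\subset B(0,1)$ be a Borel set with $\Hc(E_0)\le\delta$ and $|\mu|(E_0)\ge\frac12$. By \eqref{local}, the measure $\tilde\mu=\chi\mu-\Psi_\chi\mu$ lies in $X_A$, and $\|\tilde\mu\|\lesssim1$. By Step 3,
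\[
\tilde\mu=\sum_j\lambda_ja_j,\qquad\lambda_j\ge0,\qquad\sum_j\lambda_j\lesssim1,
\]
where $a_j=Av_j$ is an $(A,\beta,M_0)$-atom on a ball $D_j$ of radius $R_j$. Define increasing sequences of sets by
\[
J_i=\{j:\Hc(E_i\cap D_j)>R_j^\beta/n\},\qquad E_{i+1}=E_i\cup\bigcup_{j\in J_i}D_j.
\]

We claim that $\Hc(E_{i+1})\lesssim n\Hc(E_i)$. Cover $E_i$ by balls $C_\iota$ of radii $s_\iota$, and let $j\in J_i$. If $D_j$ meets some $C_\iota$ with $s_\iota\ge R_j$, then $D_j\subset3C_\iota$. Otherwise $R_j^\beta\le n\sum_{C_\iota\subset3D_j}s_\iota^\beta$. By Vitali's lemma, applied to the balls $3D_j$, the union of the $D_j$ of this second kind has content at most $15^\beta n\sum s_\iota^\beta$. This proves the claim.

Thus $\Hc(E_i)\le(Cn)^i\delta$. For $j\in J_i$, the ball $D_j$ meets $E_i$ and $R_j^\beta\le n\Hc(E_i)$. So we may choose $\delta$ so small that $E_n\subset B(0,2)$ and, by (P1), $\int_{E_n}|\Psi_\chi\mu|\le1/n$.

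Choose $i<n$ with $\sum_{j\in J_{i+1}\setminus J_i}\lambda_j\lesssim1/n$, and put
\[
F=E_{i+1},\qquad v=\sum_{j\in J_i}\lambda_jv_j,\qquad b=Av=\sum_{j\in J_i}\lambda_ja_j.
\]
Then $v$ is supported in $B(0,2)$, $\|v\|_q+\|b\|\lesssim1$, and $b$ is carried by $F$. For $j\notin J_{i+1}$, condition (3) gives $|a_j|(F)\le M_0R_j^{-\beta}\Hc(F\cap D_j)\le M_0/n$. Hence $|\tilde\mu-b|(F)\lesssim1/n$. With $h=\chi\one_F$ we obtain
\[
\|b-h\mu\|\lesssim1/n,\qquad0\le h\le1,\qquad\|h\mu\|\ge\tfrac12.
\]

By Lemma \ref{spread}, there is $s=s(A,\beta,n)\le11^{-\beta}$ with $\omega_b(s)\lesssim1/n$. Lemma \ref{truncation} gives $g=Aw$ with $\|g-h\mu\|\le C/n$. If $n\ge4C$, then $\|g\|\ge\frac14$, and $a=g/\|g\|$ is an $(A,\beta,M)$-atom on $B(0,3)$ with $M=M(A,\beta,n)$. Finally,
\[
\|\mu\|-\|\mu-g\|\ge\|h\mu\|-C/n\ge\|g\|-2C/n.
\]
By \eqref{extremal}, $\langle a,\varphi\rangle\ge(1-8C/n)N$. Since $n$ is arbitrary, the proof is complete.
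\end{proof}

\begin{proof}[Proof of Corollaries \ref{cancelling} and \ref{free}]
By \eqref{annihilator}, condition \eqref{coneA} is \eqref{cone} for $L_A$. So (a) holds with $\beta=\ell$ by \cite[Corollary 1.4]{ADHR}, and Theorem \ref{main} gives Corollary \ref{cancelling}.

For Corollary \ref{free}, let $n$ be the order of $L$ and put $Af=(\Delta^nf,\nabla^nLf)$. The symbol
\[
A(\xi)y=\big(|\xi|^{2n}y,\ \xi^{\otimes n}\otimes L(\xi)y\big)
\]
is injective for $\xi\ne0$, so $A$ has constant rank. If $\mu\in M_b$ and $L\mu=0$, then $(\mu,0)\in X_A$.

We verify \eqref{coneA}. Let $(e,e')\ne0$. If $e'\ne0$, then all $\xi$ with $(e,e')\in\operatorname{im}A(\xi)$ lie on one line, because a non-zero tensor $\xi^{\otimes n}\otimes y'$ determines $\R\xi$. Since $\ell<d$, some $\ell$-plane meets this line only at the origin. If $e'=0$, then $(e,0)\in\operatorname{im}A(\xi)$ means that $L(\xi)e=0$, and \eqref{cone} provides an $\ell$-plane that contains no such $\xi\ne0$. Now apply Corollary \ref{cancelling} to $(\mu,0)$ and keep the first block of components of each atom.
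\end{proof}

\begin{proof}[Proof of Corollary \ref{tracecor}]
If $\alpha>d-\beta(A)$, then (a) holds for some $\beta>d-\alpha$, and \eqref{trace} follows from (c) and \cite[Theorem B]{DS}.

Suppose that $\beta:=d-\alpha>\beta(A)$. Then some $\mu=Af\in M_b$, with $f\in L^1$ compactly supported, charges an $\Hm^\beta$-null set. By \eqref{frostman}, there are $s_0>0$ and a set $S$ of positive outer $|\mu|$-measure such that $\mathcal M\mu=\infty$ on $S$ and \eqref{direction} holds at each $x\in S$. In the rest of this proof, constants may depend on $\mu$ and $S$.

For large $\lambda$, take a $\lambda$-family for $S$. By \eqref{family} we may keep finitely many of its balls so that $\lambda\sum r_j^\beta\approx1$. Put
\[
\nu_\lambda=\sum_jr_j^{\beta-d}\one_{B_j}\,dx.
\]
Apply \eqref{radial} at $x_j$ with $r=r_j$, taking for $\Phi(y)$ the average of $|\cdot|^{-\beta}$ over $B(y,r_j)$. Here $\Phi(r_j)\gtrsim r_j^{-\beta}$ and $\Phi(s_0)\lesssim1$. So the average of $|I_\alpha\mu|$ over $B_j$ is $\gtrsim\lambda$ for large $\lambda$, and
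\[
\int|I_\alpha\mu|\,d\nu_\lambda\gtrsim1,\qquad\|\nu_\lambda\|\lesssim1/\lambda.
\]

The function $\Theta_\lambda(r)=\sup_yr^{-\beta}\nu_\lambda(B(y,r))$ is bounded uniformly in $\lambda$ and $r$. Indeed, the balls with $r_j\ge r$ give density at most $r^{\beta-d}$. The balls with $r_j<r$ that meet $B(y,r)$ all lie in a single ball $B(x_{j_0},5r)$, where $B_{j_0}$ is one of them, so their radii satisfy $\sum r_j^\beta\le(5r)^\beta$ by \eqref{stop}.

Furthermore, $\Theta_\lambda(r)\to0$ as $r\to0$, because $\nu_\lambda$ has bounded density, and $\Theta_\lambda(r)\lesssim\lambda^{-1}r^{-\beta}$. We can therefore choose $\lambda_i\to\infty$ so that the sets $\{r:\Theta_{\lambda_i}(r)>2^{-i}\}$ are pairwise disjoint. The measure $\nu=\sum_i\nu_{\lambda_i}$ is absolutely continuous and satisfies $\nu(B(y,r))\lesssim r^\beta$, while $\int|I_\alpha\mu|\,d\nu=\infty$. By Fatou's lemma, \eqref{trace} cannot hold uniformly for the measures $A(\eta_\tau*f)$.
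\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
Let $A=\nabla$, $\beta=d-1$, and $0<\eps<1$. We use standard facts on sets of finite perimeter; see \cite[Chapter 3]{AFP}. Let $\varphi$, $N>0$, and $\mu$ be as in Step 1 of the proof of Theorem \ref{main}. Write $\mu=Du$ with $u\in L^{d/(d-1)}$. By the coarea formula, after replacing $\varphi$ by $-\varphi$ if necessary, we may take $\mu=D\one_E$ with $0<|E|<\infty$.

Call a ball $B$ of radius $r$ \emph{removable} if
\[
\Per(E)-\Per(E\setminus B)\ge(1-\eps)\Per(E\cap B)\qquad\text{and}\qquad\Per(E\cap B)\ge c\,r^{d-1},
\]
where $c=c(d,\eps)>0$ is small. Cutting along $\partial B$ creates at most $\Hm^{d-1}(\partial B)$ of new perimeter on each side. Hence every ball with $|\mu|(B)\ge2\Hm^{d-1}(\partial B)/\eps$ is removable.

Removable balls exist, by a device of Gromov \cite{Gromov}. Let $x$ be a density point of $E$, let $\vartheta>0$ be small, and let $r$ be the largest radius with $|E\cap B(x,r)|\ge\vartheta r^d$. Since $|E\cap B(x,2r)|\le2^d\vartheta r^d$, some ball $B=B(x,s)$ with $r<s<2r$ satisfies
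\[
\Per(E\cap B)+\Per(E\setminus B)-\Per(E)=2\Hm^{d-1}(E\cap\partial B)\le2^{d+1}\vartheta r^{d-1}.
\]
The isoperimetric inequality gives $\Per(E\cap B)\gtrsim\vartheta^{(d-1)/d}r^{d-1}$. So $B$ is removable if first $\vartheta$ and then $c$ are chosen small in terms of $d$ and $\eps$.

For a removable ball $B$, put $F=E\cap B$ and $a=D\one_F/\Per(F)$. By \eqref{extremal}, $\langle a,\varphi\rangle\ge(1-\eps)N$. As $a$ has mean zero and $\varphi$ is uniformly continuous, the radii of removable balls have a positive infimum. Choose $B$ with radius $R$ less than twice this infimum. No ball of radius $r\le R/2$ is removable, so
\[
|D\one_F|(B(y,r))\le|\mu|(B(y,r))+\Hm^{d-1}(\partial B\cap B(y,r))\lesssim r^{d-1}/\eps.
\]
Covering $B$ by boundedly many balls of radius $R/2$ extends this bound to all $r$. Since $\Per(F)\ge cR^{d-1}$, the measure $a$ is a $(\nabla,d-1,M)$-atom with $M=M(d,\eps)$.

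For $B\in\mathcal B$, let $\mathcal S_B$ be the set of $(\nabla,d-1,(2d)^{d-1}M)$-atoms on $B$ of the form $tD\one_F$ with $F\subset B$. This set is weak--star compact. Indeed, the functions $t\one_F$ are bounded in $\BV$, hence precompact in $L^1$, and their limits take at most one non-zero value. Apply Lemma \ref{closure} and the Hahn--Banach theorem with $\mathcal K_B$ the closed convex hull of $\mathcal S_B$. We find that every $Du\in M_b$ equals $\sum\lambda_Ba_B$, with $a_B\in\mathcal K_B$ and $\sum\lambda_B\le(1-\eps)^{-1}\|Du\|$. Each $a_B$ is the barycentre of a probability measure $\mathfrak m_B$ on the compact set $\mathcal S_B$. Take $\mathfrak m=\sum\lambda_B\mathfrak m_B$ and rename $\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACMM} L. Ambrosio, V. Caselles, S. Masnou, and J.-M. Morel, \emph{Connected components of sets of finite perimeter and applications to image processing}, J. Eur. Math. Soc. \textbf{3} (2001).

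\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{ADHR} A. Arroyo-Rabasa, G. De Philippis, J. Hirsch, and F. Rindler, \emph{Dimensional estimates and rectifiability for measures satisfying linear PDE constraints}, Geom. Funct. Anal. \textbf{29} (2019); arXiv:1811.01847.

\bibitem{ASW} R. Ayoush, D. Stolyarov, and M. Wojciechowski, \emph{Sobolev martingales}, Rev. Mat. Iberoam. \textbf{37} (2021).

\bibitem{CGHS} Y.-W. B. Chen, J. Goodman, F. Hernandez, and D. Spector, \emph{An atomic decomposition of one-dimensional metric currents without boundary}, arXiv:2502.09871.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Extensions of Hardy spaces and their use in analysis}, Bull. Amer. Math. Soc. \textbf{83} (1977).

\bibitem{DGPR} G. De Philippis, L. Gennaioli, A. Pigati, and F. Rindler, \emph{Scale-invariant bounds on thin sets for measures satisfying a first-order PDE and the anisotropic Michael--Simon inequality}, arXiv:2609.34573.

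\bibitem{DR} G. De Philippis and F. Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. \textbf{184} (2016).

\bibitem{Gromov} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983).

\bibitem{HS} F. Hernandez and D. Spector, \emph{Fractional integration and optimal estimates for elliptic systems}, Calc. Var. Partial Differential Equations \textbf{63} (2024).

\bibitem{NY} A. Naor and R. Young, \emph{Vertical perimeter versus horizontal perimeter}, Ann. of Math. \textbf{188} (2018); arXiv:1701.00620.

\bibitem{Raita} B. Rai\c{t}\u{a}, \emph{Potentials for $\mathcal A$-quasiconvexity}, Calc. Var. Partial Differential Equations \textbf{58} (2019).

\bibitem{RSS} B. Rai\c{t}\u{a}, D. Spector, and D. Stolyarov, \emph{A trace inequality for solenoidal charges}, Potential Anal. \textbf{59} (2023).

\bibitem{SSS} D. Spector, C. B. Stockdale, and D. Stolyarov, \emph{An atomic decomposition for functions of bounded variation}, arXiv:2505.02053.

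\bibitem{DS} D. Spector and D. Stolyarov, \emph{On dimension stable spaces of measures}, arXiv:2405.10728.

\bibitem{SVS} D. Spector and J. Van Schaftingen, \emph{Optimal embeddings into Lorentz spaces for some vector differential operators via Gagliardo's lemma}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{30} (2019).

\bibitem{St} D. Stolyarov, \emph{Hardy--Littlewood--Sobolev inequality for $p=1$}, Sb. Math. \textbf{213} (2022).

\bibitem{VS} J. Van Schaftingen, \emph{Limiting Sobolev inequalities for vector fields and canceling linear differential operators}, J. Eur. Math. Soc. \textbf{15} (2013).

\bibitem{Young} R. Young, \emph{Quantitative nonorientability of embedded cycles}, Duke Math. J. \textbf{167} (2018); arXiv:1312.0966.

\end{thebibliography}

\end{document}
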